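\documentclass[11pt]{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\OPT}{\textup{\textsf{OPT}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}

\newtcolorbox{shadedbox}{enhanced,frame hidden,colback=black!4,
  left=8pt,right=8pt,top=4pt,bottom=4pt,arc=0mm}

\title{Online Flow Time Minimization:\\
Short Proofs of the Tight Non-Preemptive Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online non-preemptive scheduling of $n$ jobs on $m$ identical machines with the objective of total flow time. Geng, Sun, Yang, and Zhang proved that, when $n$ is known, the optimal randomized competitive ratio is $\Theta(\sqrt{n/m})$, with or without kill-and-restart.

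We give a short, self-contained proof of both directions. The algorithm rests on one rule: machine $i$ starts the shortest waiting job when at least $i\lceil\sqrt{n/m}\,\rceil$ jobs are waiting. It does not classify jobs or create proxy jobs. Its only random step is to pick one of $m\lceil\sqrt{n/m}\,\rceil$ deterministic schedules. The lower bound compares the work released with the work that can be finished without obstructing a burst of tiny jobs.

The same rule gives short proofs of the two deterministic upper bounds. With kill-and-restart, we recover $O(\sqrt{n/m})$ for $m\ge2$. Without it, we obtain $O(n/m^2+\sqrt{n/m})$, which removes a factor of $\log m$ from the second term and is tight.
\end{abstract}

\section{Introduction}

The \emph{flow time} of a job is the time from its release to its completion. Minimizing total flow time online is hard when jobs cannot be interrupted, because one badly timed start can hold up everything that follows. On one machine, a standard example forces every deterministic algorithm to have competitive ratio $\Omega(n)$~\cite{KTW,CKZ}.
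\begin{shadedbox}
A job of size $1$ arrives first. An algorithm that holds it for $n$ time units has already paid $n$. An algorithm that starts it sooner is immediately sent $n-1$ jobs of negligible size. The optimum is $O(1)$ either way.
\end{shadedbox}
Geng, Sun, Yang, and Zhang~\cite{GSYZ} determined how much randomization helps, for any number of machines.

\begin{maintheorem}[\cite{GSYZ}]
Let $n\ge m$ be known in advance. There is a polynomial-time randomized non-preemptive online algorithm that is $O(\sqrt{n/m})$-competitive against the preemptive optimum. For every such pair $(n,m)$, every randomized online algorithm has ratio $\Omega(\sqrt{n/m})$ against the non-preemptive optimum, even if it may kill and restart jobs.
\end{maintheorem}

Their algorithm maintains a changing partition into large and small jobs, replaces some large jobs by proxies, and rebuilds a randomized schedule at each arrival. Their two deterministic algorithms use a further analysis that cuts the timeline into segments with blocked machines. This paper asks how much of that structure is needed.

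\begin{shadedbox}
\textbf{Question.} Do the tight bounds follow from one simple scheduling rule?
\end{shadedbox}

\subsection{Our Results}

We answer this question affirmatively. \Cref{thm:rand,thm:lower} together prove the Main Theorem, and \Cref{tab:results} lists all our bounds. The proofs use no outside results. The upper bounds hold even when the optimum may migrate jobs, which the benchmark in~\cite{GSYZ} does not allow.

\begin{table}[ht]
\centering
\caption{Competitive ratios with known $n$, where $k=\lceil\sqrt{n/m}\,\rceil$.}
\label{tab:results}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
\textbf{Setting} & \textbf{Bound in \cite{GSYZ}} & \textbf{This paper} & \\
\midrule
Randomized, non-preemptive & $O(k)$ & $6k+2$ & \Cref{thm:rand}\\
Deterministic, non-preemptive & $O(n/m^2+k\log m)$ & $n/m^2+2k+2$ & \Cref{thm:det}\\
Deterministic, kill-and-restart, $m\ge2$ & $O(k)$ & $11k+2$ & \Cref{thm:kill}\\
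Lower bound for all of these & $\Omega(k)$ & $\Omega(k)$ & \Cref{thm:lower}\\
\bottomrule
\end{tabular}
\end{table}

\Cref{thm:det} matches the deterministic lower bound $\Omega(n/m^2+\sqrt{n/m})$ of~\cite{ES06,GSYZ}. We do not revisit the results of~\cite{GSYZ} for unknown $n$, or their deterministic lower bound for kill-and-restart on one machine.

\subsection{Our Techniques}

\paragraph{Queue length replaces classification.}
A job that is the shortest among many waiting jobs must be short. We therefore let machine $i$ start a job only when $ik$ jobs are waiting. The running jobs then hold at most a $1/k$ fraction of all the work, and one volume comparison bounds the queue. This takes the place of the rank-based partition, the proxy jobs, and the three-step analysis of shortest-job-first in~\cite{GSYZ}.

\paragraph{Locks replace random insertion.}
The rule may leave a few jobs waiting forever. To finish them, we keep $k$ candidate schedules that run extra jobs in the idle time of one machine. A lock ensures that no job delays two candidates at once, so their delays add up to at most the total work. The argument is deterministic and treats every $m$ in the same way.

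\paragraph{One gap per round.}
Each round of our hard instance has one gap of random length, and each machine must choose a job for the gap before learning that length. The best choice completes $4$ units of work in expectation, while $5$ units arrive. This single count replaces the case analysis in~\cite{GSYZ}.

\subsection{Paper Organization}

\Cref{sec:pre} fixes notation and \Cref{sec:stair} analyzes the rule. \Cref{sec:rand} gives the randomized algorithm, \Cref{sec:det,sec:kill} give the deterministic ones, and \Cref{sec:lower} proves the lower bound. The Main Theorem does not depend on \Cref{sec:det,sec:kill}.

\subsection{Related Works}

\paragraph{Non-Preemptive Scheduling.}
Offline, Kellerer, Tautenhahn, and Woeginger~\cite{KTW} gave an $O(\sqrt n)$-approximation on one machine, and Leonardi and Raz~\cite{LR} gave an $O(\sqrt{n/m}\log(n/m))$-approximation on $m$ machines. Online, Epstein and van Stee proved the randomized lower bound $\Omega(\sqrt n)$ on one machine~\cite{ES03} and the deterministic lower bound $\Omega(n/m^2)$~\cite{ES06}. The kill-and-restart model goes back to Shmoys, Wein, and Williamson~\cite{SWW}.

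\paragraph{Ideas Taken from Earlier Work.}
The closest work is~\cite{GSYZ}, and we build on it in several places. Its deterministic algorithm admits one more machine to large jobs for every $\sqrt{n/m}$ large jobs waiting; our rule applies such thresholds to all jobs. Comparing volumes below each size, with a shift in time, comes from its analysis of shortest-job-first. Giving a job $k$ disjoint opportunities in idle time comes from its randomized algorithm. The kill trigger and the charging of killed runs in \Cref{sec:kill} are adapted from it, as is the use of repeated rounds with two job sizes in \Cref{sec:lower}.

The integral that converts volumes into job counts in \Cref{lem:queue} is a form of the work integral number equality from queueing theory; see Scully, Grosof, and Harchol-Balter~\cite{SGH}. Choosing at random among a few online schedules is a known device~\cite{Albers}. Our locks act like the greedy rule for open shops~\cite{BF}, with the candidates playing the role of machines.

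\section{Preliminaries}
\label{sec:pre}

\subsection{Problem Formulation}

There are $m$ identical machines and $n\ge m$ jobs, and the algorithm knows both numbers. Job $j$ and its size $p_j>0$ are revealed at its release time $r_j\ge0$. For a set $X$ of jobs, $p(X)$ is its total size and $X_{\le x}=\{j\in X:p_j\le x\}$. We write
\[
P=\sum_j p_j,\qquad k=\bigl\lceil\sqrt{n/m}\,\bigr\rceil,\qquad\text{so that}\qquad \frac{n}{mk}\le k .
\]

\subsection{Scheduling Models}

A \emph{run} is an uninterrupted execution of a job on one machine. In the non-preemptive model, job $j$ has one run, of length $p_j$. With kill-and-restart, a run may be aborted, and the job must later start from scratch.

A released, unfinished job is \emph{waiting} if it is not running. Let $W(t)$ be the set of waiting jobs, let $Q(t)=|W(t)|$, and let $\beta(t)$ be the number of busy machines. Simultaneous events are handled in this order: completions, releases, kills, and then starts, one at a time. Remaining ties are broken by index. The state at time $t$ is the state after all events at $t$, so $W$, $Q$, and $\beta$ are right-continuous step functions.

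\subsection{Objective and Performance Metric}

The cost of a schedule is $F=\sum_j(C_j-r_j)$, where $C_j$ is the completion time of $j$. An algorithm is $\Gamma$-competitive if $\E[F]\le\Gamma\cdot\OPT$ on every fixed instance. In the upper bounds, $\OPT$ is the optimal cost with preemption and migration. In the lower bound, it is the optimal non-preemptive cost. In both cases $P\le\OPT$.

\section{The Staircase Rule}
\label{sec:stair}

All our algorithms are built from the following rule.
\begin{shadedbox}
\textbf{Staircase rule.} An idle machine $i\in\{1,\dots,m\}$ starts a shortest waiting job whenever at least $ik$ jobs, including that one, are waiting.
\end{shadedbox}

\subsection{Bounding the Running Jobs}

\begin{lemma}[Running Jobs]
\label{lem:size}
For each $i$ in some set of positive integers, let $j_i$ be a shortest job in a set of at least $ik$ jobs. Then $\sum_i p_{j_i}\le P/k$. In particular, under the staircase rule, the jobs running at any one time have total size at most $P/k$.
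\end{lemma}
\begin{proof}
List all jobs from longest to shortest, and cut the list into blocks of $k$. Job $j_i$ is no longer than the $ik$-th job of the list, so $kp_{j_i}$ is at most the total size of block $i$. Sum over $i$.
\end{proof}

\subsection{Bounding the Waiting Jobs}

Let $C_j^*$ be the completion times in an optimal schedule. For $B\ge0$, let $Z_B(t)$ be the set of jobs that would be in the system at time $t$ if this schedule were late by $B/m$. That is,
\begin{equation}
\label{eq:Z}
Z_B(t)=\{j: r_j\le t<C_j^*+B/m\},\qquad\text{so}\qquad
\int_0^\infty|Z_B(t)|\,dt=\OPT+\frac{nB}{m}.
\end{equation}

\begin{lemma}[Waiting Jobs]
\label{lem:queue}
Consider a schedule that only ever starts a shortest waiting job. Suppose that all machines are busy throughout $[t_0,t]$ and that no job is killed in $(t_0,t]$. Suppose also that, for every $s\in[t_0,t]$, the jobs running at time $s$ receive at most $B$ units of processing in total during $[s,t]$. Let $R$ be the set of jobs in $W(t_0)$ released before $t_0$. Then
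\[
Q(t)\le|R|+|Z_B(t)|.
\]
\end{lemma}
\begin{proof}
Write $W=W(t)$ and $Z=Z_B(t)$. Every set $X$ of jobs satisfies
\[
\int_0^\infty\frac{p(X_{\le x})}{x^2}\,dx=\sum_{j\in X}p_j\int_{p_j}^\infty\frac{dx}{x^2}=|X| .
\]
It therefore suffices to prove $p(W_{\le x})\le p(R_{\le x})+p(Z_{\le x})$ for each $x$. We may assume $W_{\le x}\neq\emptyset$.

Let $s\in[t_0,t]$ be the earliest time such that at every moment of $[s,t]$ some job of size at most $x$ is waiting. Let $A$ be the set of jobs of size at most $x$ released in $[s,t]$, and let $S$ be the set of jobs started in $(s,t]$. All jobs in $S$ have size at most $x$, since shorter jobs go first. If a job in $S\cup W_{\le x}$ was released before $s$, then it is waiting at $s$, and the minimality of $s$ forces $s=t_0$; so that job lies in $R$. As $S$ and $W$ are disjoint,
\[
p(W_{\le x})+p(S)\le p(R_{\le x})+p(A).
\]
The optimum processes every job of $A\setminus Z$ entirely between the times $s$ and $t-B/m$. Our schedule does $m(t-s)$ units of work in $[s,t]$, and all but at most $B$ of it is on $S$. Hence
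\[
p(A\setminus Z)\le\max\{0,\;m(t-s)-B\}\le p(S).
\]
Combining the two displays gives $p(W_{\le x})\le p(R_{\le x})+p(A\cap Z)\le p(R_{\le x})+p(Z_{\le x})$.
\end{proof}

\begin{lemma}[Staircase]
\label{lem:stair}
Under the staircase rule, every set $T$ of times, of total length $|T|$, satisfies
\[
\int_T Q(t)\,dt\le k|T|+2kP+\OPT .
\]
\end{lemma}
\begin{proof}
We claim that $Q(t)\le k+k\beta(t)+|Z_{P/k}(t)|$ for all $t$. If some machine is idle at $t$, the first idle machine has index $i\le\beta(t)+1$, and $Q(t)<ik$. Otherwise, let $[t_0,t]$ be the longest interval ending at $t$ in which all machines are busy. Some machine was idle just before $t_0$, so fewer than $mk=k\beta(t)$ jobs were waiting then. The claim now follows from \Cref{lem:queue}, with $B=P/k$ by \Cref{lem:size}.

Integrate the claim over $T$, using $\int\beta\le P$, \eqref{eq:Z}, and $n/(mk)\le k$.
\end{proof}

\section{Randomized Non-Preemptive Algorithm}
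\label{sec:rand}

The staircase rule alone may leave up to $k-1$ jobs waiting forever. We simulate it on the whole input and call the resulting schedule the \emph{guide}. Nothing below alters the guide.

Fix a machine $h$, the \emph{host}, and call a time \emph{open} if the host is idle in the guide. We build $k$ \emph{candidate} schedules $\Sch_{h,1},\dots,\Sch_{h,k}$ side by side. A candidate may run extra jobs on the host by borrowing against future open time. Candidate $c$ has a \emph{debt} $\lambda_c(t)$, initially zero. A job is \emph{pending} in $c$ from its release until $c$ assigns it a start time. Each job has one lock, shared by the $k$ candidates and initially free. At each time $t$, we apply the following steps in order.

\begin{shadedbox}
\begin{enumerate}
\item \textbf{Repay.} Positive debts fall at unit rate during open time and stay constant otherwise. When a debt reaches zero, the job that caused it is unlocked.
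\item \textbf{Follow.} If the guide starts $j$ on machine $i$, each candidate $c$ in which $j$ is pending assigns $j$ to machine $i$. The start time is $t$ if $i\ne h$, and $t+\lambda_c(t)$ if $i=h$.
\item \textbf{Borrow.} If $t$ is open, consider $c=1,\dots,k$ in turn. If $\lambda_c=0$ and some unlocked job $j$ is pending in $c$, then $c$ starts $j$ on the host at once, locks $j$, and sets $\lambda_c=p_j$.
\end{enumerate}
\textbf{The algorithm} draws $(h,c)$ uniformly from $\{1,\dots,m\}\times\{1,\dots,k\}$ and executes $\Sch_{h,c}$.
\end{shadedbox}

These steps use only jobs that have been released. Each candidate borrows each job at most once, so the simulation has $O(nk)$ events and takes polynomial time.

\begin{lemma}[Feasibility]
\label{lem:feasible}
In each candidate, no two jobs overlap on a machine.
\end{lemma}
\begin{proof}
Machines other than the host run a subset of the guide's jobs at the guide's times. For the host, consider the nondecreasing function $t\mapsto t+\lambda_c(t)$. A job assigned by Follow occupies the interval that this function sweeps while the guide runs that job. A borrowed job occupies the interval that the function jumps over at the moment of borrowing. By monotonicity, these intervals are disjoint.
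\end{proof}

The flow time of a job consists of its size, its pending time, and its \emph{postponement}, which runs from the end of its pending time to its start. We bound the last two terms.

\begin{lemma}[Pending Time]
\label{lem:pending}
In each candidate, the total pending time is at most $5kP+\OPT$. In particular, every job is scheduled.
\end{lemma}
\begin{proof}
Let $T$ be the set of times that are not open or at which $\lambda_c>0$. The guide uses the host for at most $P$ time, and $c$ borrows at most $P$ in total, so $|T|\le2P$. Every job pending in $c$ is waiting in the guide. By \Cref{lem:stair}, the pending time accumulated during $T$ is at most $4kP+\OPT$.

Outside $T$, the time is open and $c$ has no debt, so every job pending in $c$ is locked. Job $j$ is locked at most $k$ times, each time for $p_j$ units of open time. The pending time accumulated outside $T$ is thus at most $kP$.
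\end{proof}

\begin{lemma}[Postponement]
\label{lem:postpone}
The total postponement, averaged over all $mk$ pairs $(h,c)$, is at most $kP$.
\end{lemma}
\begin{proof}
Job $j$ can be postponed only if the guide starts it on the host, which happens for at most one value of $h$. Fix that value, and let $t$ be the start time of $j$ in the guide. Candidate $c$ postpones $j$ by at most $\lambda_c(t)$. Because of the locks, the positive debts at time $t$ are caused by distinct jobs, so $\sum_c\lambda_c(t)\le P$. Summing over all jobs and averaging gives at most $nP/(mk)\le kP$.
\end{proof}

\begin{theorem}
\label{thm:rand}
The algorithm above is online, non-preemptive, polynomial-time, and $(6k+2)$-competitive. In particular, its ratio is $O(\sqrt{n/m})$.
\end{theorem}
\begin{proof}
By \Cref{lem:feasible,lem:pending,lem:postpone}, the schedule is feasible and
\[
\E[F]\le P+(5kP+\OPT)+kP\le(6k+2)\,\OPT.\qedhere
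\]
\end{proof}

Offline, one can compute all $mk$ candidates and keep the best. This recovers the deterministic $O(\sqrt{n/m})$-approximation of~\cite{GSYZ}.

\section{Deterministic Non-Preemptive Algorithm}
\label{sec:det}

Without randomness, we finish the leftover jobs by lowering the staircase one step.
\begin{shadedbox}
An idle machine $i$ starts a shortest waiting job whenever at least $\max\{1,(i-1)k\}$ jobs are waiting.
\end{shadedbox}

\begin{theorem}
\label{thm:det}
This algorithm is $(n/m^2+2k+2)$-competitive.
\end{theorem}
\begin{proof}
Let $B=P/k+P/m$. We claim that $Q(t)\le k\beta(t)+|Z_B(t)|$. If machine $i$ is the first idle machine at $t$, then $Q(t)\le(i-1)k\le k\beta(t)$. If none is idle, let $[t_0,t]$ be the longest interval ending at $t$ in which all machines are busy. At most $(m-1)k$ jobs were waiting just before $t_0$. The interval has length at most $P/m$, which bounds the work of machine $1$ in it. At any time, the jobs on the other machines have total size at most $P/k$, by \Cref{lem:size}. So \Cref{lem:queue} proves the claim, and \eqref{eq:Z} gives
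\[
F=P+\int_0^\infty Q(t)\,dt\le P+kP+\OPT+\frac{nP}{mk}+\frac{nP}{m^2}\le\Bigl(\frac n{m^2}+2k+2\Bigr)\OPT.\qedhere
\]
\end{proof}

\section{Deterministic Algorithm with Kill-and-Restart}
\label{sec:kill}

Let $m\ge2$, and let $P(t)$ be the total size released by time $t$. Call job $j$ \emph{small} at time $t$ if $p_j\le P(t)/k$, and \emph{large} otherwise. A small job stays small. Whenever at least $k$ jobs are waiting, the shortest of them is small.

\begin{shadedbox}
An idle machine starts a shortest waiting job under the following conditions.
\begin{itemize}
\item Machine $1$ always does. It kills its job if that job is large and at least $2mk$ jobs are waiting.
\item Machine $2$ does if the job is small.
\item Machine $i\ge3$ does if at least $ik$ jobs are waiting.
\end{itemize}
\end{shadedbox}

\begin{lemma}[Kills]
\label{lem:kills}
At most $k$ runs are killed.
\end{lemma}
\begin{proof}
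A killed job was large when its run began, so fewer than $k$ jobs were waiting then. At the kill, at least $2mk$ are waiting. More than $mk$ jobs were therefore released during the run. The runs of machine $1$ are disjoint, so at most $n/(mk)\le k$ of them are killed.
\end{proof}

\begin{lemma}[Machine 2 Busy]
\label{lem:busy}
The waiting time accumulated while machine $2$ is busy is at most $7kP+\OPT$.
\end{lemma}
\begin{proof}
Let $\beta'(t)$ count the busy machines among $2,\dots,m$. These machines never kill, so $\int\beta'\le P$. By \eqref{eq:Z}, it suffices to show $Q(t)\le4k\beta'(t)+|Z_{3P/k}(t)|$ whenever machine $2$ is busy.

If one of the machines $3,\dots,m$ is idle, then $Q(t)<(\beta'(t)+2)k\le3k\beta'(t)$. Otherwise $4k\beta'(t)=4k(m-1)\ge2mk$, so we may assume $Q(t)\ge2mk$. Let $[t_0,t]$ be the longest interval ending at $t$ on which $Q\ge2mk$. Throughout it, all machines are busy. The job on machine $1$ is small throughout, because a large job can neither start nor survive with so long a queue. Hence nothing is killed in $(t_0,t]$. The running jobs have total size at most $3P/k$: at most $P/k$ on each of machines $1$ and $2$, and at most $P/k$ on the rest by \Cref{lem:size}. Fewer than $2mk$ jobs were waiting just before $t_0$, and at most one is killed at $t_0$. So \Cref{lem:queue} applies with $|R|\le2mk$.
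\end{proof}

\begin{lemma}[Machine 2 Idle]
\label{lem:idle}
The waiting time accumulated while machine $2$ is idle is at most $3kP$.
\end{lemma}
\begin{proof}
At such a time all waiting jobs are large, so there are fewer than $k$ of them. If there are any, machine $1$ is busy. Its completed runs last at most $P$ in total, and so account for at most $kP$.

Now fix $j$, and consider the killed runs during which $j$ waits at some time $t$ with machine $2$ idle. If such a run began at or after $r_j$, its job was preferred to $j$, so it lasts at most $p_j$. By \Cref{lem:kills}, these runs last at most $kp_j$ in total. At most one such run began before $r_j$. It lasts at most $P(t)<kp_j$, since $j$ is large at $t$. Summing over $j$ gives $2kP$.
\end{proof}

\begin{theorem}
\label{thm:kill}
For $m\ge2$, this algorithm is $(11k+2)$-competitive.
\end{theorem}
\begin{proof}
Jobs spend $P$ time in completed runs and, by \Cref{lem:kills}, at most $kP$ time in killed runs. By \Cref{lem:busy,lem:idle}, they wait for at most $10kP+\OPT$. Add these three terms.
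\end{proof}

\section{Lower Bound for Randomized Algorithms}
\label{sec:lower}

We may assume $n\ge4m$, since no ratio is below $1$. Let $q=\lfloor\frac12\sqrt{n/m}\rfloor\ge1$.

\begin{shadedbox}
At time $0$, release $m$ \emph{long} jobs of size $4$ and $m$ long jobs of size $6$. Then play $q$ consecutive rounds, the first beginning at time $0$. Round $b$ has two parts.
\begin{itemize}
\item A \emph{gap}, whose length $g_b$ is drawn uniformly and independently from $\{4,6\}$.
\item A \emph{burst} $[t,t+1)$. At time $t$, release $m$ long jobs of size $g_b$. At each of the times $t,\,t+\frac1q,\dots,t+\frac{q-1}q$, release $m$ \emph{tiny} jobs of size $1/q$.
\end{itemize}
\end{shadedbox}
This uses $2m+qm+q^2m\le4q^2m\le n$ jobs. To reach exactly $n$, add jobs of size $1/n$, released one time unit apart after time $7q+10$.

\begin{lemma}[Offline Cost]
\label{lem:opt}
Every outcome of the construction has $\OPT\le36mq$.
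\end{lemma}
\begin{proof}
In gap $b$, run $m$ long jobs of size $g_b$; they are replaced just as they finish. Run all tiny and added jobs on release, and run the final $2m$ long jobs after the last round. At most $2m$ long jobs are ever in the system, and all finish by time $7q+10$. The cost is at most $2m(7q+10)+mq+1\le36mq$.
\end{proof}

Fix a deterministic online algorithm with kill-and-restart. Call a completed run of a long job \emph{dirty} if it covers an entire burst, and \emph{clean} otherwise. Let $D$ be the number of dirty runs. Let $U_b$ be the number of long jobs that are released but unfinished when round $b$ ends.

\begin{lemma}[Online Cost]
\label{lem:online}
$F\ge\frac12\sum_{b=1}^q(U_b+D)$.
\end{lemma}
\begin{proof}
The jobs counted by $U_b$ are in the system throughout burst $b$, so long jobs cost at least $\sum_bU_b$. Suppose that $x$ dirty runs cover a given burst. During the $i$-th of its $q$ equal subintervals, $im$ of its tiny jobs have been released and at most $(i-1)(m-x)$ have finished. At least $ix$ remain, so these tiny jobs cost at least $\sum_{i=1}^q ix/q\ge qx/2$. Over all bursts, tiny jobs cost at least $qD/2$.
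\end{proof}

\begin{lemma}[Clean Work]
\label{lem:clean}
The clean runs that finish by the end of round $b$ have expected total length at most $4mb$.
\end{lemma}
\begin{proof}
Let $t_a$ be the start of round $a$. Assign each such run $[s,e)$ to the first round $a\le b$ whose burst begins at or after $s$. Since the run does not cover that burst,
\[
t_a-1<s<e<t_a+g_a+1 .
\]
As $e-s\ge4$ and $g_a\le6$, we get $s<t_a+3<e$. Moreover, $e-s=6$ is possible only if $g_a=6$.

So each machine has at most one run assigned to round $a$, namely the run in progress at time $t_a+3$. Nothing released by that time depends on $g_a$, so the job being run is independent of $g_a$. If its size is $4$, it contributes at most $4$. If its size is $6$, it contributes $6$ with probability at most $1/2$. Each machine thus contributes at most $4$ per round in expectation.
\end{proof}

\begin{theorem}
\label{thm:lower}
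For every $n\ge m$, every randomized online algorithm has competitive ratio $\Omega(\sqrt{n/m})$ against the non-preemptive optimum, even if it knows $n$ and may kill and restart jobs.
\end{theorem}
\begin{proof}
Fix the algorithm's coins. The long jobs released by the end of round $b$ have expected total size at least $5mb$. Each of them is unfinished at that time, or was finished by a dirty run, or was finished by a clean run. \Cref{lem:clean} therefore gives $6\,\E[U_b+D]\ge5mb-4mb=mb$. By \Cref{lem:online},
\[
\E[F]\ge\frac12\sum_{b=1}^q\frac{mb}6\ge\frac{mq^2}{24}.
\]
Averaging over the coins, some fixed instance has expected cost at least $mq^2/24$. By \Cref{lem:opt}, the ratio on that instance is at least $q/864=\Omega(\sqrt{n/m})$.
\end{proof}

\end{document}
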